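\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}[lemma]{Remark}
\newtheorem*{TheoA}{Theorem A}
\newtheorem*{TheoB}{Theorem B}
\newtheorem*{TheoC}{Theorem C}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Cc}{\mathcal{C}_c}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\def\G{\mathrm{G}}
\def\H{\mathrm{H}}
\def\F{\mathrm{F}}
\def\X{\mathrm{X}}
\newcommand{\dem}{\noindent {\bf Proof. }}
\newcommand{\fin}{\hspace*{\fill} $\square$ \vskip0.2cm}

\begin{document}

\title[De Leeuw restriction via even moments]
{Noncommutative de Leeuw restriction \\ via even moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\G$ be a locally compact group with small almost-invariant neighborhoods
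relative to a subgroup $\H$, which is approximable by discrete subgroups and
inherits the modular function of $\G$. Caspers, Parcet, Perrin and Ricard proved
that restricting a continuous symbol from $\G$ to $\H$ does not increase its
$L_p$ Fourier multiplier norm, for $1 \le p \le \infty$. We give a short proof of
this theorem. For rational $p$ the multiplier is encoded by a multilinear form
with an explicit integral formula. Restriction to a discrete subgroup follows by
testing this form on an almost central element with nonnegative Fourier
transform, and lattice approximation becomes the convergence of Riemann sums.
Neither almost multiplicative maps nor Haagerup's reduction are needed, and
nonunimodular groups require no separate argument.
\end{abstract}

\maketitle

\addtolength{\parskip}{+1ex}

\section*{{\bf Introduction}}

De Leeuw's restriction theorem \cite{dL} dates from 1965. It says that a bounded
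continuous symbol which acts boundedly on $L_p(\R^d)$ also acts on
$L_p(\widehat{\H})$, with no larger norm, for every closed subgroup $\H$ of
$\R^d$. Saeki \cite{S} carried it over to locally compact abelian groups. When
the frequency group $\G$ is not abelian, the role of its dual is played by the
von Neumann algebra $\cL\G$ generated by the left regular representation
$\lambda$. We write $L_p(\widehat{\G})$ for the noncommutative $L_p$ spaces of
this algebra. The multiplier with symbol $m : \G \to \C$ is formally the map
$T_m : \lambda(g) \mapsto m(g)\lambda(g)$.

Restriction in this setting was obtained by Caspers, Parcet, Perrin and Ricard
\cite{CPPR} under two conditions. As in their paper, groups are second countable.
Subgroups are closed unless otherwise stated, $\mu_\G$ is a left Haar measure and
$\Delta_\G$ is the modular function.
\begin{itemize}
\item $\H \in \mathrm{ADS}$ means that $\H$ contains lattices $(\Gamma_j)_{j\ge1}$
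whose fundamental domains $(\X_j)_{j \ge 1}$ can be chosen to be a basis of
neighborhoods of $e$.
\item $\G \in [\mathrm{SAIN}]_\H$ means that each finite set $\F \subset \H$ admits
a basis $(V_j)_{j \ge 1}$ of symmetric neighborhoods of $e$ in $\G$ such that
$$\mu_\G \big( s^{-1}V_js \,\triangle\, V_j \big) \big/ \mu_\G(V_j) \to 0
\quad \mbox{for every } s \in \F.$$
\end{itemize}
Our purpose is to give a simpler proof of their main result.

\begin{TheoA}
Suppose that $\H \subset \G$ satisfies $\H \in \mathrm{ADS}$,
$\G \in [\mathrm{SAIN}]_\H$ and $\Delta_\H = \Delta_\G|_\H$. Then, for
$1 \le p \le \infty$ and every bounded continuous $m : \G \to \C$,
$$\big\| T_{m|_\H} : L_p(\widehat{\H}) \to L_p(\widehat{\H}) \big\| \, \le \,
\big\| T_m : L_p(\widehat{\G}) \to L_p(\widehat{\G}) \big\|.$$
\end{TheoA}

The argument in \cite{CPPR} starts with a discrete subgroup and the embeddings
$x \mapsto x u|h|^{2/p}$, where $h = u|h|$ is convolution by the normalized
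indicator of a small neighborhood. Taking a fractional power destroys the compact
frequency support of $h$, and the main difficulty is to recover it approximately.
This takes a new operator inequality for almost multiplicative maps, an induction
over dyadic exponents and, for nonunimodular $\G$, a version for weights of
Haagerup's reduction \cite{HJX}. A second family of embeddings then leads from the
lattices to $\H$. The later treatments known to us keep the fractional powers.
These are the local and multilinear theorems of \cite{CJKM} and the nonunimodular
intertwining result of \cite{Vos}.

We shall take only integer powers in the algebra of $\G$. By duality and
interpolation it is enough to treat exponents $r = q/n \ge 2$, with $n$ an integer
and $q$ an even integer. For these we consider the $q$-linear form
$$\Lambda_m^\G(x_1, \dots, x_q) \, = \,
\tr \big( T_m(x_1 \cdots x_n) \, x_{n+1} \cdots x_q \big).$$
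Its arguments are elements of $L_q(\widehat{\G})$ with Fourier transform in
$\Cc(\G)$, and $\|\Lambda_m^\G\|$ denotes its norm with respect to the $L_q$ norms.
The form is an integral over $\G^{q-1}$ of the Fourier transforms against $m$ and
a positive weight. Since $q$ is even, $\|x\|_q^q$ is an integral of the same kind,
with $m=1$. This positivity lets us construct the following test element.

\begin{TheoB}
Assume $\G \in [\mathrm{SAIN}]_\H$. Let $\F \subset \H$ be finite, $q \ge 2$ an even
integer, $U$ a neighborhood of $e$ and $\varepsilon > 0$. There is a positive
$w \in L_q(\widehat{\G})$ with $\|w\|_q = 1$ such that
\begin{itemize}
\item[i)] $\widehat{w} \in \Cc(\G)$ is nonnegative and supported in $U$,
\item[ii)] $\| \lambda(s) w - w \lambda(s) \|_q \le \varepsilon$ for all $s \in \F$.
\end{itemize}
\end{TheoB}

Evaluating $\Lambda_m^\G$ at $(y_1w, \dots, y_qw)$ gives restriction to discrete
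subgroups. The passage from lattices to $\H$ is the next statement, which is a
matter of Riemann sums. Here and below we keep the letter $m$ for the restrictions
of the symbol.

\begin{TheoC}
Let $\H \in \mathrm{ADS}$ be unimodular, with lattices $(\Gamma_j)_{j \ge 1}$ as
above. For every bounded continuous $m : \H \to \C$,
$$\big\| \Lambda_m^\H \big\| \, \le \, \sup_{j \ge 1} \big\| \Lambda_m^{\Gamma_j} \big\|.$$
\end{TheoC}

Several ideas are borrowed. The plan of treating discrete subgroups first, through
almost central elements, and the final limit in the exponent come from \cite{CPPR}.
Closest to our method is a lemma of Caspers and de la Salle
\cite[Lemma 4.1]{CdlS}. For rational exponents, they recover $m(e)$ from $T_m$ by
pairing integer powers of $v^*v$, where $\widehat{v} \ge 0$ has small support. No
commutation with a subgroup is involved there. Theorem B shows that such an
element can be chosen almost central, and it is the main new point of this paper.
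Its proof combines the Hardy--Littlewood majorant property \cite{HL} with arguments
familiar from the amenability criteria of Kesten and Day \cite{K,D} and from Lax's
lemma on symmetrizable operators \cite{L}. Even exponents were also used for local
Fourier--Schur transference in \cite{PRS}. No result of \cite{CPPR} is used below.

\section{{\bf Group algebras}}

We fix notation and list the standard facts that we need. Let $\G$ be any locally
compact group. We write $dg$ for $d\mu_\G(g)$, and $\Delta$ both for $\Delta_\G$ and
for multiplication by it on $L_2(\G)$. The spaces $L_a(\widehat{\G})$ are those of
Connes and Hilsum \cite{Hil}, with $L_\infty(\widehat{\G}) = \cL\G$, and $\tr$ is
the canonical functional on $L_1(\widehat{\G})$. If $\G$ is unimodular, they are the
usual spaces of the Plancherel trace $\tr$, and every $\Delta$ below can be ignored.

H\"older's inequality holds in these spaces. The pairing $\tr(xy) = \tr(yx)$
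identifies $L_{a'}$ with the dual of $L_a$ for $1 \le a < \infty$, and
$\|x\|_a^a = \tr(|x|^a)$. For $2 \le a < \infty$ we have Clarkson's inequality
\cite[Section 5]{FK}
\begin{equation} \label{Clarkson}
\Big\| \frac{x+y}{2} \Big\|_a^a + \Big\| \frac{x-y}{2} \Big\|_a^a
\, \le \, \frac{\|x\|_a^a + \|y\|_a^a}{2}.
\end{equation}

For $f \in \Cc(\G)$ and $2 \le a \le \infty$, the closure $\lambda_a(f)$ of
$\lambda(f)\Delta^{1/a}$ belongs to $L_a(\widehat{\G})$. These operators form a dense
subspace $\cA_a(\G)$, weak-$*$ dense if $a = \infty$. For $x = \lambda_a(f)$ we call
$\widehat{x} = f$ the Fourier transform of $x$. Put $\check{f}(g) = f(g^{-1})$.
Plancherel's theorem and the relation
$\Delta^z \lambda(g) = \Delta(g)^z \lambda(g) \Delta^z$ give
\begin{equation} \label{rules}
\begin{gathered}
\|\lambda_2(f)\|_2 = \|f\|_2, \qquad
\lambda_a(f)^* = \lambda_a \big( \Delta^{\frac1a - 1} \overline{\check{f}} \, \big), \\
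\lambda_a(f) \lambda_b(f') = \lambda_c \big( f * \Delta^{\frac1a} f' \big)
\quad \mbox{if } \ \tfrac1a + \tfrac1b = \tfrac1c \le \tfrac12, \\
\lambda(s) \lambda_a(f) \lambda(t) = \lambda_a \big( f(s^{-1} \cdot \, t^{-1}) \big)
\quad \mbox{if } \ \Delta(t) = 1.
\end{gathered}
\end{equation}
See \cite{T2}, or the accounts in \cite[Sections 2 and 3]{KLZ} and
\cite[Section 2]{Vos}.

Let $m$ be bounded and continuous. For $2 \le p \le \infty$, the multiplier is
defined on $\cA_p(\G)$ by $T_m \lambda_p(f) = \lambda_p(mf)$. We write
$\|T_m\|_{p,\G}$ for the norm of its extension to $L_p(\widehat{\G})$, which is
required to be normal if $p = \infty$. The norm is infinite if there is no such
extension. For $p < 2$, $T_m$ is the preadjoint of $T_{\check{m}}$ on
$L_{p'}(\widehat{\G})$, so that $\|T_m\|_{p,\G} = \|T_{\check{m}}\|_{p',\G}$. This is
the convention of \cite{CPPR}; see \cite[Section 3]{KLZ} for equivalent ones. The
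spaces $L_p(\widehat{\G})$ form an isometric complex interpolation scale
\cite{T1,Iz}, see also \cite{CdlS}. We use this only through the Riesz--Thorin
inequality
\begin{equation} \label{RT}
\|T_m\|_{r,\G} \le \|m\|_\infty^{1-\theta} \, \|T_m\|_{p,\G}^\theta
\quad \mbox{for} \quad \frac1r = \frac{1-\theta}{2} + \frac{\theta}{p},
\quad 2 \le r \le p \le \infty.
\end{equation}

Now let $q$ be even, $1 \le n \le q/2$ and $r = q/n$. The form $\Lambda_m^\G$ of the
Introduction is well defined on $\cA_q(\G)^q$, since
$x_1 \cdots x_n \in \cA_r(\G)$. By H\"older's inequality
\begin{equation} \label{easy}
\|\Lambda_m^\G\| \le \|T_m\|_{r,\G}.
\end{equation}
The first line of \eqref{rules} gives
$\tr (\lambda_2(f) \lambda_2(f')) = (f * \Delta^{1/2}f')(e)$. Apply this to
$T_m(x_1 \cdots x_n) x_{n+1} \cdots x_{q/2}$ and $x_{q/2+1} \cdots x_q$, which both lie
in $\cA_2(\G)$, and expand the convolutions. The result is
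\begin{equation} \label{formula}
\Lambda_m^\G(x_1, \dots, x_q) = \int_{\G^{q-1}} m(g_1 \cdots g_n)
\prod_{i=1}^q \Delta(g_i)^{\frac{i-1}{q}} \, \widehat{x}_i(g_i) \; dg_1 \cdots dg_{q-1},
\end{equation}
where $g_q = (g_1 \cdots g_{q-1})^{-1}$. Finally, because $q$ is even,
\begin{equation} \label{moment}
\|x\|_q^q \, = \, \Lambda_1^\G(x^*, x, \dots, x^*, x) \quad \mbox{for} \quad x \in \cA_q(\G).
\end{equation}

\section{{\bf Almost central elements}}

This section contains the proof of Theorem B. The SAIN condition provides almost
invariant functions in $L_2(\G)$, whereas we need almost invariance for the norms
$$N_\ell(f) = \|\lambda_\ell(f)\|_\ell, \qquad f \in \Cc(\G),$$
with $\ell \ge 2$ even. Two properties of these norms will be enough.

\begin{lemma} \label{majorant}
Let $\ell \ge 2$ be even and $f, f' \in \Cc(\G)$.
\begin{itemize}
\item[i)] If $0 \le f \le f'$, then $N_\ell(f) \le N_\ell(f')$.
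\item[ii)] For each compact set $K$ there is $c > 0$ such that
$N_\ell(f) \ge c \int_\G f$ whenever $f \ge 0$ is supported in $K$.
\end{itemize}
\end{lemma}

\dem Assertion i) is read from \eqref{formula}, \eqref{moment} and the formula for
adjoints in \eqref{rules}. For ii), fix a nonnegative $\phi \in \Cc(\G)$ which is
strictly positive on $K^{-1} \cup \{e\}$. Then
$\psi = \Delta^{1/\ell}\phi * \cdots * \Delta^{(\ell-1)/\ell}\phi$ is continuous and
strictly positive on $K^{-1}$. By \eqref{formula} and H\"older's inequality,
$$\Big( \min_{K^{-1}} \psi \Big) \int_\G f \, \le \, \int_\G f \check{\psi}
\, = \, \tr \big( \lambda_\ell(f) \lambda_\ell(\phi)^{\ell-1} \big)
\, \le \, N_\ell(f) N_\ell(\phi)^{\ell-1}.$$
This proves ii). \fin

\noindent {\bf Proof of Theorem B.} Since
$\mu_\G(s^{-1}Vs) = \Delta(s)\mu_\G(V)$, the SAIN condition forces
\begin{equation} \label{modular}
\Delta_\G = 1 \quad \mbox{on } \H.
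\end{equation}
Hence, for $s \in \H$, the map $\alpha_s f = f(s^{-1} \cdot s)$ is unitary on
$L_2(\G)$. It is also an isometry for $N = N_{2q}$, because
$\lambda_{2q}(\alpha_s f) = \lambda(s) \lambda_{2q}(f) \lambda(s)^*$. We may assume
that $\F$ is symmetric and nonempty. Then
$$P \, = \, \frac{1}{|\F|} \sum_{s \in \F} \frac{\mathrm{id} + \alpha_s}{2}$$
is positive semidefinite on $L_2(\G)$, and it preserves nonnegative functions.

Fix $0 < \delta < 1/|\F|$ and a relatively compact open neighborhood $O$ of $e$ with
$O^{-1}O \subset U$. The SAIN condition gives $V \subset O$ whose $L_2$-normalized
indicator $\xi$ satisfies $\langle P\xi, \xi \rangle > 1 - \delta$. Approximating
$\xi$ in $L_2(O)$, we find a nonnegative $f_0 \in \Cc(O)$ with
$$\|f_0\|_2 = 1 \quad \mbox{and} \quad \rho := \langle Pf_0, f_0 \rangle > 1 - \delta.$$
Choose $\chi \in \Cc(O)$ with $0 \le \chi \le 1$ and $\chi = 1$ on $\supp f_0$, and set
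$$Sf = \chi P(\chi f), \qquad f_k = S^k f_0.$$
The functions $f_k$ are nonnegative, belong to $\Cc(O)$ and satisfy
$f_{k+1} \le Pf_k$. Since $S$ is positive semidefinite, Jensen's inequality for the
spectral measure of $f_0$ gives
$$\|f_0\|_\infty \int_\G f_k \, \ge \, \langle S^k f_0, f_0 \rangle
\, \ge \, \langle S f_0, f_0 \rangle^k \, = \, \rho^k.$$
By Lemma \ref{majorant} ii), $N(f_k) \ge c' \rho^k$ with $c' > 0$ independent of $k$.
As $\rho > 1 - \delta$, there must be an index $k$ with
$N(f_{k+1}) \ge (1-\delta) N(f_k)$. Put $f = f_k / N(f_k)$. Lemma \ref{majorant} i)
and the triangle inequality give
$$1 - \delta \, \le \, \frac{N(f_{k+1})}{N(f_k)} \, \le \, N(Pf) \, \le \,
\frac{1}{|\F|} \sum_{s \in \F} N \Big( \frac{f + \alpha_s f}{2} \Big).$$
Every term of the sum is at most $1$, so every term is at least $1 - |\F|\delta$.
By \eqref{Clarkson},
$$N \Big( \frac{f - \alpha_s f}{2} \Big)^{2q} \le \, 1 - (1 - |\F|\delta)^{2q}
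\, \le \, 2q|\F|\delta \quad \mbox{for} \quad s \in \F.$$
Thus, if $\delta$ is small enough, the unit vector
$v = \lambda_{2q}(f) \in L_{2q}(\widehat{\G})$ satisfies
$\|\lambda(s) v \lambda(s)^* - v\|_{2q} \le \varepsilon/2$ for $s \in \F$. Take
$w = v^*v$, a positive unit vector of $L_q(\widehat{\G})$. By \eqref{rules},
$\widehat{w} \in \Cc(\G)$ is nonnegative and supported in $O^{-1}O$. Property ii)
follows from H\"older's inequality. \fin

\section{{\bf Lattice approximation}}

In this section $\H$ is unimodular and $m: \H \to \C$ is bounded and continuous.
Thus $T_m$ is bounded on $L_2(\widehat{\H})$, and
$\cA_a(\H) = \lambda(\Cc(\H))$ for all $a$. Let $\cS$ be the algebra of those
$x \in \cL\H$ whose support projection has finite trace. It is dense in
$L_a(\widehat{\H})$ for $1 \le a < \infty$. We first check that the form
$\Lambda_m^\H$ controls the multiplier.

\begin{lemma} \label{factor}
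Let $r = q/n$ with $q$ even and $1 \le n \le q/2$. For $x, y \in \cS$,
$$\big| \tr \big( T_m(x) y \big) \big| \, \le \, \|\Lambda_m^\H\| \, \|x\|_r \|y\|_{r'}.$$
\end{lemma}

\dem Every $z \in \cS$ is the $L_2$-limit of a sequence in $\lambda(\Cc(\H))$ which is
bounded in operator norm. Indeed, $z\lambda(\phi_k) \to z$ in $L_2$ for a
nonnegative approximate identity $(\phi_k)$ in $\Cc(\H)$ with $\int \phi_k = 1$. For
fixed $k$, Kaplansky's density theorem lets us replace $z$ in $z\lambda(\phi_k)$ by an
element of $\lambda(\Cc(\H))$ of no larger norm, with an arbitrarily small
$L_2$-error. Such sequences also converge in $L_q$, and their products converge in
$L_2$. Since $T_m$ is $L_2$-bounded, the inequality
$$\big| \tr \big( T_m(x_1 \cdots x_n) x_{n+1} \cdots x_q \big) \big|
\, \le \, \|\Lambda_m^\H\| \prod_{i=1}^q \|x_i\|_q$$
therefore extends to $x_i \in \cS$. Write $x = u|x|$ and take $x_1 = u|x|^{1/n}$ and
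$x_2 = \cdots = x_n = |x|^{1/n}$. Then $x = x_1 \cdots x_n$ and
$\prod_{i \le n} \|x_i\|_q = \|x\|_r$. As $r' = q/(q-n)$, we can split $y$ into $q-n$
factors in the same way. \fin

\noindent {\bf Proof of Theorem C.} Passing to a subsequence, we may assume that the
$\X_j$ lie in a fixed compact set and shrink to $e$. Let $c_j = \mu_\H(\X_j)$. For
$\Psi \in \Cc(\H^{q-1})$ we have
\begin{equation} \label{Riemann}
\lim_{j \to \infty} c_j^{q-1} \sum_{\gamma \in \Gamma_j^{q-1}} \Psi(\gamma)
\, = \, \int_{\H^{q-1}} \Psi.
\end{equation}
Indeed, the $j$-th expression on the left is the integral of the step function equal
to $\Psi(\gamma)$ on $\gamma_1\X_j \times \cdots \times \gamma_{q-1}\X_j$. These step
functions converge boundedly to $\Psi$ and are supported in a fixed compact set.

For $x \in \cA_q(\H)$, define
$$x^{(j)} \, = \, c_j^{1 - \frac1q} \sum_{\gamma \in \Gamma_j}
\widehat{x}(\gamma) \lambda_{\Gamma_j}(\gamma) \, \in \, \cA_q(\Gamma_j).$$
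Formula \eqref{formula} for $\Gamma_j$, with counting measure, is then a Riemann sum
for the same formula on $\H$. By \eqref{Riemann},
$$\lim_{j \to \infty} \Lambda_m^{\Gamma_j} \big( x_1^{(j)}, \dots, x_q^{(j)} \big)
\, = \, \Lambda_m^\H(x_1, \dots, x_q).$$
The map $x \mapsto x^{(j)}$ commutes with adjoints. So the case $m = 1$ and
\eqref{moment} give $\|x^{(j)}\|_q \to \|x\|_q$. The two limits together prove the
theorem. \fin

\section{{\bf The restriction theorem}}

\noindent {\bf Proof of Theorem A.} Replacing $m$ by $\check{m}$ if $p < 2$, we may
assume that $2 \le p \le \infty$. We may also assume that $C = \|T_m\|_{p,\G}$ is
finite. By \eqref{modular} and the hypothesis on the modular functions, $\H$ is
unimodular. What remains is essentially the following statement.

\noindent {\bf Claim.} Let $\Gamma$ be a discrete subgroup with
$\G \in [\mathrm{SAIN}]_\Gamma$, and let $r = q/n$ with $q$ even and
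$1 \le n \le q/2$. Then
$$\|\Lambda_m^\Gamma\| \, \le \, \|T_m\|_{r,\G}.$$

Assume the Claim for the moment. It applies to every lattice $\Gamma_j$ of $\H$, and
every rational $r \ge 2$ has the required form. Lemma \ref{factor} and Theorem C
therefore give
$$\big| \tr \big( T_m(x) y \big) \big| \, \le \, \|T_m\|_{r,\G} \, \|x\|_r \|y\|_{r'}
\quad \mbox{for} \quad x, y \in \cS \subset \cL\H.$$
Let $r$ tend to $p$ through rationals in $[2,p]$. The norms of $x$ and $y$ depend
continuously on the exponent, so \eqref{RT} yields
\begin{equation} \label{final}
\big| \tr \big( T_m(x) y \big) \big| \, \le \, C \, \|x\|_p \|y\|_{p'}
\quad \mbox{for} \quad x, y \in \cS.
\end{equation}
Any $x \in \lambda(\Cc(\H))$ is the $L_2$-limit of its truncations
$x 1_{(1/k,\infty)}(|x|) \in \cS$, whose $L_p$ norms are at most $\|x\|_p$. Hence
\eqref{final} holds for such $x$ too, and $\|T_m x\|_p \le C\|x\|_p$. This is the
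assertion for finite $p$. For $p = \infty$, the identity
$\tr(T_m(x)y) = \tr(x T_{\check{m}}(y))$ and \eqref{final} show that $T_{\check{m}}$
extends from $\cS$ to a map of norm at most $C$ on $L_1(\widehat{\H})$. Its adjoint is
the required normal extension of $T_m$.

\vskip2pt

\noindent {\bf Proof of the Claim.} We may assume $\|T_m\|_{r,\G} < \infty$. Let
$\F \subset \Gamma$ be finite and symmetric. Denote by $E_\F$ the space of sums
$\sum_{s \in \F} a_s \lambda(s)$, which we regard both in $\cL\Gamma$ and in $\cL\G$.
Let $(U_k)$ be a decreasing basis of neighborhoods of $e$ in $\G$, and let $w_k$ be
given by Theorem B for $U_k$ and $\varepsilon = 1/k$. We will show that
\begin{equation} \label{limit}
\lim_{k \to \infty} \Lambda_m^\G(y_1 w_k, \dots, y_q w_k)
\, = \, \Lambda_m^\Gamma(y_1, \dots, y_q) \quad \mbox{for} \quad y_i \in E_\F.
\end{equation}

By linearity we can take $y_i = \lambda(s_i)$ with $s_i \in \F$. Put
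$s = s_1 \cdots s_n$ and $t = s_{n+1} \cdots s_q$. The right side of \eqref{limit} is
$m(s)$ if $st = e$, and $0$ otherwise. By H\"older's inequality, each exchange of a
factor $\lambda(s_i)$ with a neighboring $w_k$ costs at most $1/k$. Therefore
\begin{align*}
\big\| y_1w_k \cdots y_nw_k - \lambda(s) w_k^n \big\|_r & \to 0, \\
\big\| y_{n+1}w_k \cdots y_qw_k - w_k^{q-n} \lambda(t) \big\|_{r'} & \to 0.
\end{align*}
Since $T_m$ is $L_r$-bounded, we may replace the $k$-th term in \eqref{limit} by
$$I_k \, = \, \Lambda_m^\G \big( \lambda(s)w_k, w_k, \dots, w_k, w_k\lambda(t) \big).$$
The arguments of this form have nonnegative Fourier transforms, supported in
$sU_k, U_k, \dots, U_k, U_kt$ respectively. If $st \neq e$, then $e \notin sU_k^qt$ for
large $k$, and $I_k = 0$ by \eqref{formula}. If $st = e$, then \eqref{formula} expresses
$I_k$ as the integral of $m$ against a positive measure carried by $sU_k^n$. Setting
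$m = 1$, we see that the mass of this measure is
$$\tr \big( \lambda(s) w_k^q \lambda(s)^* \big) \, = \, \|w_k\|_q^q \, = \, 1.$$
As $m$ is continuous, $I_k \to m(s)$. This proves \eqref{limit}.

For $y \in E_\F$ we have $\|(yw_k)^* - y^*w_k\|_q \to 0$. Hence \eqref{moment} and the
case $m=1$ of \eqref{limit} give
$\|yw_k\|_{L_q(\widehat{\G})} \to \|y\|_{L_q(\widehat{\Gamma})}$. Combining this with
\eqref{easy} and \eqref{limit}, we obtain
$$\big| \Lambda_m^\Gamma(y_1, \dots, y_q) \big| \, \le \,
\|T_m\|_{r,\G} \prod_{i=1}^q \|y_i\|_{L_q(\widehat{\Gamma})}.$$
Since $\F$ is arbitrary, the Claim follows, and with it Theorem A. \fin

\begin{remark}
{\rm Neither Theorem B nor the Claim uses that the subgroup is closed, or that
$\Gamma$ is discrete in the topology of $\G$. Together with Lemma \ref{factor} and the
limit $r \to p$, they show that $\|T_m\|_{p,\Gamma} \le \|T_m\|_{p,\G}$ for every
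abstract subgroup $\Gamma$ with $\G \in [\mathrm{SAIN}]_\Gamma$, when $\Gamma$ is given
the discrete topology. For $\Gamma = \G$ this is the compactification inequality of
\cite[Theorem D ii)]{CPPR}, whose proof there derives the SAIN condition from the
amenability of the discretized group.}
\end{remark}

\end{document}
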